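\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Hess}{\mathcal B}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\asc}{\operatorname{asc}}

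\begin{document}

\title{The dot action representation in the classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liao, Precup and Shareshian conjectured a formula for the restriction to a parabolic subgroup of the dot action on the cohomology of a regular semisimple Hessenberg variety, and proved it for subgroups of type $A$. We prove the conjecture in full.

We then determine the dot action itself in types $B$, $C$ and $D$, for every rank and every Hessenberg space. The answer is expressed through a version of the chromatic quasisymmetric function in two alphabets.

As an application, we show that the graded Frobenius characteristic in types $B$ and $C$ is a nonnegative combination of the products $h_\lambda(\vx)h_\mu(\vy)$. This analogue of the graded Stanley--Stembridge conjecture answers a question of Lesnevich. In type $D$ the same holds after induction to the hyperoctahedral group.
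\end{abstract}

\maketitle

\section{Introduction: Background, notation, and statement of results}

Our goal is to compute Tymoczko's dot action outside type $A$. Liao, Precup and Shareshian \cite{LPS} determined its restriction to parabolic subgroups of type $A$ and conjectured that their formula holds for all parabolic subgroups. We prove this conjecture. Restriction alone cannot determine the representation, since some conjugacy classes meet no proper parabolic subgroup. In the classical types we recover the missing character values from the invariants of the group of sign changes. The resulting formula has enough structure to yield a positivity theorem.

\subsection{Results in the classical types}\label{sec.classical}
We begin with the two results that concern the classical types, postponing standard definitions to Section~\ref{sec.history}. Let $W_n$ be the group of signed permutations of a basis $\ep_1,\dots,\ep_n$ of $\R^n$. Let $\Phi\subset\R^n$ be the root system $B_n$, $C_n$ or $D_n$, and call a root positive if its first nonzero coordinate is positive. Fix an order ideal $I\subseteq\Phi^+$ with Hessenberg space $H=H(I)$.

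In types $B$ and $C$, let $\mathsf H(I)$ be the graded $W_n$-representation $\sum_jH^{2j}(\Hess(s,H))t^j$. In type $D$, let $\mathsf H(I)$ be the representation of $W_n$ induced from it, and assume that
\begin{equation}\label{eq.normal}
\ep_i+\ep_n\in I\ \Longrightarrow\ \ep_i-\ep_n\in I .
\end{equation}
This assumption costs nothing. The sets $\{i:\ep_i\pm\ep_n\in I\}$ are nested, so \eqref{eq.normal} holds for $I$ or for its image under $\ep_n\mapsto-\ep_n$, and these two ideals give the same $\mathsf H(I)$.

The Frobenius characteristic of a class function $\chi$ on $W_n$ is
\begin{equation}\label{eq.ch}
\ch(\chi)=\frac1{|W_n|}\sum_{w\in W_n}\chi(w)\prod\bigl(p_k(\vx)\pm p_k(\vy)\bigr),
\end{equation}
with one factor for each cycle of $w$, where $k$ is the length of the cycle and $\pm$ is its sign \cite[I, Appendix B]{Mac}. The irreducible characters go to the products $s_\lambda(\vx)s_\mu(\vy)$. The trivial character goes to $h_n(\vx)$, and the linear character $\delta$ with kernel $W(D_n)$ goes to $h_n(\vy)$. We write $\omega$ for the involution exchanging $h_k$ and $e_k$ in all alphabets at once.

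Let $\Gamma$ be a naturally labeled unit interval graph on $[n]$, and let $U=\{j+1,\dots,n\}$ be a final segment, possibly empty. We define a function $X_{\Gamma,U}(\vx,\vy;t)$, symmetric in each alphabet, by
\begin{equation}\label{eq.def}
X_{\Gamma,U}(\va+\vb,\,\va+t\vb;\,t)=\sum_{D\subseteq[n]}t^{|D\cap U|+e(D)}\,X_{\Gamma|_{[n]\setminus D}}(\va;t)\,X_{\Gamma|_D}(\vb;t).
\end{equation}
Here $e(D)$ counts the edges whose smaller endpoint is in $D$ and whose larger endpoint is not. On the left we have made the substitution
\[
p_k(\vx)\mapsto p_k(\va)+p_k(\vb),\qquad p_k(\vy)\mapsto p_k(\va)+t^kp_k(\vb).
\]
It is invertible over $\Q(t)$, so \eqref{eq.def} determines $X_{\Gamma,U}$. Taking $\vb=0$ gives $X_{\Gamma,U}(\vx,\vx;t)=X_\Gamma(\vx;t)$.

Let ${}^JW_n$ be the set of the $2^n$ shortest right coset representatives of $S_n$ in $W_n$. To $v\in{}^JW_n$ we attach three objects, of which the first two are taken from \cite{LPS}:
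\begin{itemize}
\item the number $\ell_H(v)$ of $\alpha\in I$ such that $v(\alpha)$ is negative;
\item the graph $\Gamma_{H,v}$ on $[n]$ in which $i<j$ are joined when $v^{-1}(\ep_i-\ep_j)\in I$;
\item the set $U_{H,v}$ of $k\in[n]$ such that $v^{-1}(\ep_k)=-\ep_i$ for an index $i$ with $\ep_i\notin I$ and $2\ep_i\notin I$.
\end{itemize}

\begin{thm}\label{thm.formula}
Let $\Phi$ be of type $B_n$, $C_n$ or $D_n$, and let $I\subseteq\Phi^+$ be an order ideal, satisfying \eqref{eq.normal} in type $D$. Each $\Gamma_{H,v}$ is a naturally labeled unit interval graph, each $U_{H,v}$ is a final segment, and
\[
\ch\bigl(\mathsf H(I)\bigr)=\omega\Bigl(\sum_{v\in{}^JW_n}t^{\ell_H(v)}X_{\Gamma_{H,v},\,U_{H,v}}(\vx,\vy;t)\Bigr).
\]
\end{thm}

In types $B$ and $C$, setting $\vx=\vy$ restricts the representation to $S_n$ and gives back \cite[Theorem 1.1]{LPS}. In type $D$ the character of $W(D_n)$ itself is easily recovered; see Remark~\ref{rem.D}.

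\begin{thm}\label{thm.positive}
\leavevmode
\begin{enumerate}
\item For every naturally labeled unit interval graph $\Gamma$ and every final segment $U$, the function $X_{\Gamma,U}$ is an $\N[t]$-linear combination of the products $e_\lambda(\vx)e_\mu(\vy)$.
\item For every order ideal $I$ in type $B_n$, $C_n$ or $D_n$, the function $\ch(\mathsf H(I))$ is an $\N[t]$-linear combination of the products $h_\lambda(\vx)h_\mu(\vy)$.
\end{enumerate}
\end{thm}

Thus each graded piece of $\mathsf H(I)$ is a direct sum of representations induced from subgroups $\prod_iW_{\lambda_i}\times\prod_jW_{\mu_j}$, where we take the trivial character on the factors $W_{\lambda_i}$ and $\delta$ on the factors $W_{\mu_j}$.

\subsection{Earlier work, definitions and notation}\label{sec.history}
Let $G\supseteq B\supseteq T$ be a connected complex reductive group, a Borel subgroup and a maximal torus, with Lie algebras $\fg,\fb,\ft$. Write $W$ for the Weyl group, $\Phi$ for the roots and $\Delta$ for the simple roots. A lower order ideal $I$ of the root poset $\Phi^+$ determines the \emph{Hessenberg space} $H(I)=\fb\oplus\bigoplus_{\alpha\in I}\fg_{-\alpha}$. For regular $s\in\ft$, the \emph{regular semisimple Hessenberg variety}
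\[
\Hess(s,H)=\{gB\in G/B:\operatorname{Ad}(g^{-1})s\in H\}
\]
is smooth and projective \cite{DPS}. Tymoczko \cite{Tym} constructed the \emph{dot action} of $W$ on its complex cohomology. We recall the construction in Section~\ref{sec.restrict}.

In type $A_{n-1}$, the graphs $\Gamma(I)$ on $[n]$ with edges $\{ij:\ep_i-\ep_j\in I\}$ are the \emph{naturally labeled unit interval graphs}. The \emph{chromatic quasisymmetric function} of Shareshian and Wachs \cite{SW} is $X_\Gamma(\vx;t)=\sum_\kappa t^{\asc(\kappa)}\prod_ix_{\kappa(i)}$. The sum is over proper colorings, and $\asc(\kappa)$ counts the edges $ij$ with $i<j$ and $\kappa(i)<\kappa(j)$. For these graphs the function is symmetric. Brosnan and Chow \cite[Theorem 129]{BC}, and also Guay-Paquet \cite{GP}, proved that
\begin{equation}\label{eq.BC}
\sum_j\ch\bigl(H^{2j}(\Hess(s,H(I)))\bigr)t^j=\omega X_{\Gamma(I)}(\vx;t).
\end{equation}
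Hikita \cite{Hik} showed that $X_\Gamma(\vx;1)$ is $e$-positive, settling the Stanley--Stembridge conjecture. The graded statement is proved in a recent manuscript of OpenAI \cite{OAI}. It is the case $U=\emptyset$ of Theorem~\ref{thm.positive}(1), and our proof builds on the method of that manuscript.

In other types, Xue \cite{Xue} treated $G_2$, Precup and Sommers \cite{PS} treated $B_3$, and Lesnevich \cite{Les} computed $H^2$ in types $B$ and $C$. Brosnan, Hong and Lee \cite{BHL} gave a formula, in terms of Hecke algebra characters and Lusztig's Fourier pairing, for the Hessenberg spaces that come from smooth Schubert varieties; see also Trinh \cite{Tri}. They verified by computer that this formula and the methods of \cite{PS} determine the dot action in the exceptional types and in the classical types of rank at most ten. They also announce, with E.~Lee, an algorithm for abelian Hessenberg spaces of type $C$. The classical types in arbitrary rank were left open, and Theorem~\ref{thm.formula} settles them.

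Lesnevich \cite[Question A.4]{Les} asked whether Theorem~\ref{thm.positive}(2) holds in types $B$ and $C$. Brosnan, Hong and Lee found supporting evidence up to rank ten and conjectured it. They also conjecture that the coefficients are unimodal, which we do not prove. The character $\delta$ cannot be avoided: they show that in type $C_3$ the cohomology need not be a permutation representation.

\subsection{Further definitions and the general result}
For $J\subseteq\Delta$, let $L_J$ be the standard Levi subgroup, with root system $\Phi_J$ and Weyl group $W_J$. The set ${}^JW$ of shortest right coset representatives consists of those $v$ with $v^{-1}(\Phi_J^+)\subseteq\Phi^+$. For such $v$, the set $v(I)\cap\Phi_J$ is an order ideal of $\Phi_J^+$. We write $H_v$ for the corresponding Hessenberg space of $L_J$, and put $\ell_H(v)=|\{\alpha\in I:v(\alpha)\in\Phi^-\}|$. The following statement is \cite[Conjecture 1.3]{LPS}.

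\begin{thm}\label{thm.restrict}
For every $G$, every Hessenberg space $H$, every $J\subseteq\Delta$ and every $j\ge0$, there is an isomorphism of $W_J$-representations
\[
H^{2j}(\Hess(s,H))\big\downarrow^W_{W_J}\ \cong\ \bigoplus_{v\in{}^JW}H^{2(j-\ell_H(v))}(\Hess(s,H_v)).
\]
\end{thm}

\subsection{Plan of the paper}
Section~\ref{sec.restrict} proves Theorem~\ref{thm.restrict}, in a form that also covers some sets of roots that are not ideals. Section~\ref{sec.formula} uses this extra generality to prove Theorem~\ref{thm.formula}. Section~\ref{sec.positive} proves Theorem~\ref{thm.positive}.

\section{The proof of Theorem \ref{thm.restrict}}\label{sec.restrict}

We filter equivariant cohomology by cosets of $W_J$. A decomposition of this kind underlies Guay-Paquet's argument in type $A$ \cite{GP}.

Let $A=\C[\ft]$, with linear forms in degree one. For any subset $R\subseteq\Phi^+$, consider the graded $A$-module
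\[
M(R)=\{f:W\to A\ \mid\ f(w)\equiv f(ws_\alpha)\bmod w(\alpha)\text{ for all }w\in W,\ \alpha\in R\}.
\]
The dot action on it is $(u\cdot f)(w)=u\bigl(f(u^{-1}w)\bigr)$. Put
\[
\chi_R(w)=\det(1-tw\mid\ft)\sum_j\tr\bigl(w,M(R)_j\bigr)t^j,\qquad \ell_R(w)=|\{\alpha\in R:w(\alpha)\in\Phi^-\}|.
\]
We call $R$ \emph{tight} if $\chi_R(1)=\sum_{w\in W}t^{\ell_R(w)}$.

\begin{lemma}\label{lem.GKM}
Let $Y\subseteq G/B$ be smooth, closed and $T$-stable. Suppose that $Y$ contains every fixed point $\dot wB$, and that its tangent weights there are the $-w(\alpha)$ with $\alpha\in R$. Then $H_T^*(Y)\cong M(R)$ is a free $A$-module and $R$ is tight.
\end{lemma}

\begin{proof}
The Bia{\l}ynicki-Birula decomposition paves $Y$ by affine spaces of dimensions $\ell_R(w)$. Hence $H_T^*(Y)$ is free, with generators in these degrees. The $T$-stable curve joining $\dot wB$ to $\dot w\dot s_\alpha B$ is a component of the fixed locus of $(\ker w(\alpha))^\circ$ in $G/B$. The fixed locus of this torus in $Y$ is smooth, so the curve lies in $Y$ exactly when $\alpha\in R$. The theorem of Goresky, Kottwitz and MacPherson \cite{GKM} now identifies $H_T^*(Y)$ with $M(R)$.
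\end{proof}

By \cite{DPS}, the lemma applies to $Y=\Hess(s,H(I))$ with $R=I$. So every order ideal is tight. The dot action on $H^*(Y)=M(I)/A_+M(I)$ is by definition the one induced from $M(I)$. Freeness gives $M(I)\cong A\otimes H^*(Y)$ as graded $W$-representations, so $\chi_I$ is the graded character of the dot action.

For $v\in{}^JW$ put $R_v=v(R)\cap\Phi_J$. This is a subset of $\Phi_J^+$, and we form $M(R_v)$ and $\chi_{R_v}$ using the group $W_J$ and the same ring $A$.

\begin{prop}\label{prop.restrict}
If $R$ is tight, then $\chi_R|_{W_J}=\sum_{v\in{}^JW}t^{\ell_R(v)}\chi_{R_v}$ for every $J\subseteq\Delta$.
\end{prop}

\begin{proof}
For the moment let $R$ be arbitrary. List ${}^JW$ as $v_1,v_2,\dots$ in order of weakly increasing length. Let $M_k$ consist of the $f\in M(R)$ that vanish on $W_Jv_i$ for all $i<k$. Each $M_k$ is $W_J$-stable.

Fix $v=v_k$ and $f\in M_k$. Suppose that $\alpha\in R$ and $v(\alpha)\in\Phi^-$. Then $vs_\alpha$ is shorter than $v$, so $f$ vanishes on $W_Jvs_\alpha$. Hence $yv(\alpha)$ divides $f(yv)$ for each $y\in W_J$. These linear forms are pairwise nonproportional, so
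\[
f(yv)=y(\pi)\,g(y),\qquad\text{where}\quad \pi=\prod_{\alpha\in R,\ v(\alpha)\in\Phi^-}v(\alpha),
\]
for a unique function $g:W_J\to A$.

We claim that $g\in M(R_v)$. Let $\beta=v(\alpha)\in R_v$. Since $ys_\beta v=yvs_\alpha$, we have $f(yv)\equiv f(ys_\beta v)$ modulo $y(\beta)$. Also $y(\pi)\equiv ys_\beta(\pi)$ modulo $y(\beta)$. No factor of $\pi$ lies in $\Phi_J$, because $v^{-1}(\Phi_J^-)\subseteq\Phi^-$. Thus $y(\pi)$ is prime to $y(\beta)$ and can be cancelled, which proves the claim.

The map $f\mapsto g$ is $W_J$-equivariant and has kernel $M_{k+1}$. We obtain injections
\begin{equation}\label{eq.inject}
M_k/M_{k+1}\hookrightarrow M(R_{v_k})
\end{equation}
that lower degrees by $\ell_R(v_k)$. Write $\operatorname{Hilb}$ for Hilbert series. Apply \eqref{eq.inject} to $R$, and then to each $R_v$ with the trivial subgroup of $W_J$ as parabolic subgroup. This gives the coefficientwise inequalities
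\[
\operatorname{Hilb}M(R)\le\sum_vt^{\ell_R(v)}\operatorname{Hilb}M(R_v)\le\sum_v\sum_{y\in W_J}t^{\ell_R(v)+\ell_{R_v}(y)}\operatorname{Hilb}A .
\]
Elements of $W_J$ preserve the sign of each root outside $\Phi_J$. Therefore $\ell_R(v)+\ell_{R_v}(y)=\ell_R(yv)$, as in \cite[Lemma 2.2]{LPS}. If $R$ is tight, the two ends of the display agree, and every map \eqref{eq.inject} is an isomorphism. Taking traces finishes the proof.
\end{proof}

Theorem~\ref{thm.restrict} is the case $R=I$ of Proposition~\ref{prop.restrict}.

\section{Proof and discussion of Theorem \ref{thm.formula}}\label{sec.formula}

\subsection{Signed Hessenberg sets}
The module $M(R)$ depends only on the reflections defined by $R$. We therefore treat all three types inside $\Phi^+(B_n)$, with the group $W_n$ and the ring $A=\C[\ep_1,\dots,\ep_n]$.

Let $\Psi=\{\ep_i\pm\ep_j:i<j\}$. Order $\Psi$ by declaring $\beta\le\beta'$ when all partial sums of the coordinates of $\beta'-\beta$ are nonnegative. This is the order induced from the root poset of $B_n$, and also from that of $C_n$. A \emph{signed Hessenberg set} is a set
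\[
R=R^\circ\cup\{\ep_{m+1},\dots,\ep_n\},
\]
where $R^\circ$ is an order ideal of $\Psi$ and $0\le m\le n$. We put $\widehat R=R^\circ\cup\{\ep_1,\dots,\ep_n\}$ and $F_R(\vx,\vy)=\ch(\chi_R)$.

Ideals of type $B$ are signed Hessenberg sets, and so are ideals of type $C$ once $2\ep_i$ is replaced by $\ep_i$. The root poset of $D_n$ differs from $\Psi$ only in lacking the relations $\ep_i-\ep_n\le\ep_k+\ep_n$ for $k\le i$. So an ideal $I$ of type $D$ satisfying \eqref{eq.normal} is a signed Hessenberg set with $m=n$. Its module for $W_n$ splits over the two cosets of $W(D_n)$ and is induced from its module for $W(D_n)$. It is tight for $W_n$ because the sign change of $\ep_n$ preserves $\Psi$. In all three types, then, $I$ is a tight signed Hessenberg set and $F_I=\ch(\mathsf H(I))$.

The set $\widehat R$ is usually not an ideal in any of the three root posets. To handle it we replace the adjoint representation of $Sp_{2n}$ by $\bigwedge^2\C^{2n}$, as in Kato's exotic Springer theory \cite{Kato}.

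\begin{lemma}\label{lem.exotic}
For every signed Hessenberg set $R$, the set $\widehat R$ is tight.
\end{lemma}

\begin{proof}
Let $G=Sp_{2n}(\C)$, let $f_{\pm1},\dots,f_{\pm n}$ be a symplectic basis of weight vectors, and let $V=\bigwedge^2\C^{2n}$. The nonzero weights of $V$ are the elements of $\pm\Psi$, each with multiplicity one. The sum $V'$ of the weight spaces for $\{0\}\cup\Psi\cup(-R^\circ)$ is $B$-stable. Choose $s=\sum_is_if_i\wedge f_{-i}$ with the $s_i$ distinct, and set
\[
Y=\{gB:g^{-1}s\in V'\}.
\]
This is the zero locus of a section of $G\times^BV/V'$. It is $T$-stable and contains every fixed point.

At $\dot wB$, the differential of the section is, up to sign, the map $\fg/\fb\to V/V'$ given by $\xi\mapsto\xi\cdot\dot w^{-1}s$. The vector $\dot w^{-1}s$ has the same form as $s$. A root vector for $\pm2\ep_i$ kills $s$. A root vector for $\pm\ep_i\pm\ep_j$ kills $f_i\wedge f_{-i}+f_j\wedge f_{-j}$, so it sends $s$ to $s_i-s_j$ times a nonzero weight vector. Hence the differential is surjective, and its kernel is spanned by the $\fg_{-\alpha}$ with $\alpha\in R^\circ\cup\{2\ep_1,\dots,2\ep_n\}$.

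The locus in $Y$ where the differential is not surjective is closed and $T$-stable, and it has no fixed point. It is therefore empty. So $Y$ is smooth and Lemma~\ref{lem.GKM} applies.
\end{proof}

The next lemma supplies the information that parabolic restriction misses. Note from \eqref{eq.ch} that $F_R(\vb,\vb)$ is the usual Frobenius characteristic of $\chi_R|_{S_n}$.

\begin{lemma}\label{lem.signs}
For every signed Hessenberg set $R$, we have $F_R(\vb,t\vb)=F_{\widehat R}(\vb,\vb)$.
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the sign change of $\ep_i$, and let $N=\langle\sigma_1,\dots,\sigma_n\rangle$. The congruences attached to the roots $\ep_1,\dots,\ep_n$ say together that $f(w)\equiv f(\sigma_iw)$ modulo $\ep_i$ for all $w$ and $i$. If $\sigma_i\cdot f=f$, then $f(\sigma_iw)=\sigma_i(f(w))$, and the congruences for this $i$ hold automatically. Hence $M(R)^N=M(\widehat R)^N$.

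Suppose that $f\in M(\widehat R)$ and $\sigma_i\cdot f=-f$. Then
\[
f(w)=-\sigma_i(f(\sigma_iw))\equiv-f(w)\pmod{\ep_i},
\]
so $g=f/\ep_i$ takes values in $A$. It satisfies each congruence whose modulus is prime to $\ep_i$. It satisfies those with modulus $\ep_i$ because it is $\sigma_i$-invariant. Thus $g\in M(\widehat R)$. Decomposing into $N$-isotypic parts, we get
\[
M(\widehat R)=\bigoplus_{D\subseteq[n]}\Bigl(\prod_{i\in D}\ep_i\Bigr)M(R)^N .
\]

Let $w\in S_n$; the products below run over its cycles, with $k$ denoting the length. The graded trace of $w$ on $M(\widehat R)$ is $\prod(1+t^k)$ times its graded trace on $M(R)^N$. Therefore
\[
\chi_{\widehat R}(w)=\prod(1-t^{2k})\cdot\frac1{2^n}\sum_{\sigma\in N}\frac{\chi_R(\sigma w)}{\prod(1\mp t^k)}=\frac1{2^n}\sum_{\sigma\in N}\chi_R(\sigma w)\prod(1\pm t^k),
\]
where $\pm$ is the sign of the cycle in $\sigma w$. Multiply by $\frac1{n!}\prod p_k(\vb)$, sum over $w$, and compare with \eqref{eq.ch}.
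\end{proof}

\subsection{Signed colorings and the character formula}
For $0\le k\le n$, let $J_k$ be the set of simple roots of the parabolic subgroup $S_k\times W_{n-k}$. Thus $J_n=J$. Order the signed basis vectors by
\[
\ep_1\prec\dots\prec\ep_n\prec-\ep_n\prec\dots\prec-\ep_1 .
\]
An element $v$ lies in ${}^{J_k}W_n$ exactly when $v^{-1}(\ep_1)\prec\dots\prec v^{-1}(\ep_k)$ and the vectors $v^{-1}(\ep_{k+1}),\dots,v^{-1}(\ep_n)$ are positive and increasing.

Let $R$ be a signed Hessenberg set and let $v\in{}^{J_k}W_n$. Since $v^{-1}$ sends $J_k$ to positive roots, it is order preserving on $\Psi\cap\Phi_{J_k}$. So $R_v$ is the disjoint union of an ideal of type $A_{k-1}$, whose graph we call $\Gamma_v$, and a signed Hessenberg set $R'_v$ on the last $n-k$ coordinates. The module $M(R_v)$ is the tensor product of the modules of these two parts. When $k=n$, the set
\[
U_v=\{j:v^{-1}(\ep_j)\in\{-\ep_m,\dots,-\ep_1\}\}
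\]
is a final segment. This proves the first two claims of Theorem~\ref{thm.formula}.

Fix infinite sets $\mathcal A$ and $\mathcal A'$ of positive real numbers, with every element of $\mathcal A'$ smaller than every element of $\mathcal A$. Let them index the variables of $\va$ and $\vb$, respectively. A \emph{signed coloring} for $R$ is a vector $\kappa\in\R^n$ such that each $|\kappa_i|$ lies in $\mathcal A\cup\mathcal A'$ and $(\alpha,\kappa)\ne0$ for all $\alpha\in R$. Its monomial is the product of the variables indexed by the $|\kappa_i|$. Put
\[
\asc_R(\kappa)=|\{\alpha\in R:(\alpha,\kappa)<0\}|+|\{i\le m:-\kappa_i\in\mathcal A'\}|.
\]
Let $Z_R(\va,\vb)$ be the sum of the monomials of all signed colorings, weighted by $t^{\asc_R(\kappa)}$.

\begin{lemma}\label{lem.group}
We have
\begin{align}
Z_R(\va,\vb)&=\sum_{v\in{}^JW_n}t^{\ell_R(v)}X_{\Gamma_v,U_v}(\va+\vb,\va+t\vb;t),\label{eq.group1}\\
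Z_R(\va,\vb)&=\sum_{k=0}^n\ \sum_{v\in{}^{J_k}W_n}t^{\ell_R(v)}X_{\Gamma_v}(\va;t)\,Z_{\widehat{R'_v}}(\vb,0).\label{eq.group2}
\end{align}
\end{lemma}

\begin{proof}
For each $\kappa$ there is a unique $v\in{}^JW_n$ such that $v\kappa$ has positive coordinates. If $v(\alpha)\notin\Phi_J$, then $(\alpha,\kappa)$ has the sign of the root $v(\alpha)$. Such $\alpha\in R$ contribute $\ell_R(v)$ to $\asc_R(\kappa)$. The other roots of $R$ require $v\kappa$ to be a proper coloring of $\Gamma_v$, and they count its ascents. The second term of $\asc_R$ counts the vertices of $U_v$ with color in $\mathcal A'$. Sorting by the set $D$ of all vertices with color in $\mathcal A'$ gives the right side of \eqref{eq.def}. This proves \eqref{eq.group1}.

For each $\kappa$ there is also a unique pair $(k,v)$ with $v\in{}^{J_k}W_n$ such that the first $k$ coordinates of $v\kappa$ lie in $\mathcal A$ and the others lie in $\pm\mathcal A'$. Again the roots with $v(\alpha)\notin\Phi_{J_k}$ contribute $\ell_R(v)$. The first $k$ coordinates form a proper coloring of $\Gamma_v$, and the others form a signed coloring for $R'_v$. The second term of $\asc_R$ counts the roots of $\widehat{R'_v}\setminus R'_v$ that are negative on $v\kappa$. This proves \eqref{eq.group2}.
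\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.formula}]
Let $R$ be any tight signed Hessenberg set. Proposition~\ref{prop.restrict} for $S_n$, together with \eqref{eq.BC} and \eqref{eq.group1}, gives $F_R(\va,\va)=\omega Z_R(\va,0)$. By Lemma~\ref{lem.exotic}, this applies to $\widehat{R'}$ for every signed Hessenberg set $R'$. Lemma~\ref{lem.signs} then yields
\begin{equation}\label{eq.special}
F_{R'}(\vb,t\vb)=\omega Z_{\widehat{R'}}(\vb,0).
\end{equation}

Next, replace $(\vx,\vy)$ by $(\vx+\va,\vy+\va)$ in \eqref{eq.ch}. This adds $2p_j(\va)$ to the factor of each positive $j$-cycle and leaves the other factors alone. Expanding, we obtain the sum over $k$ of the characteristics of the restrictions to $S_k\times W_{n-k}$, with $\va$ as the alphabet for $S_k$. By Proposition~\ref{prop.restrict} and \eqref{eq.BC},
\[
F_R(\vx+\va,\vy+\va)=\sum_{k=0}^n\ \sum_{v\in{}^{J_k}W_n}t^{\ell_R(v)}\,\omega X_{\Gamma_v}(\va;t)\,F_{R'_v}(\vx,\vy).
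\]
Put $\vx=\vb$ and $\vy=t\vb$. By \eqref{eq.special} and \eqref{eq.group2},
\begin{equation}\label{eq.main}
F_R(\va+\vb,\va+t\vb)=\omega Z_R(\va,\vb).
\end{equation}
The substitution on the left is invertible and commutes with $\omega$. The theorem now follows from \eqref{eq.group1} with $R=I$.
\end{proof}

\begin{rem}\label{rem.D}
Let $w\in W(D_n)$. If the $W_n$-class of $w$ is a single class of $W(D_n)$, then the dot action character at $w$ is half the value of the character of $\mathsf H(I)$. Otherwise all cycles of $w$ are positive, and $w$ is conjugate into a parabolic subgroup of type $A_{n-1}$. Its value is then given by Theorem~\ref{thm.restrict} and \eqref{eq.BC}. So the character is determined in type $D$ as well.
\end{rem}

\begin{example}
Let $I\subseteq\Phi^+(B_3)$ be generated by $\ep_1-\ep_3$ and $\ep_2$, as in \cite[Example 3.9]{LPS}. The function $X_{\Gamma,U}$ is multiplicative over connected components. A single vertex gives $e_1(\vy)$ or $e_1(\vx)$ according to whether it lies in $U$. For complete graphs, \eqref{eq.def} gives
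\[
X_{K_2,\{2\}}=te_2(\vx)+e_2(\vy),\qquad X_{K_3,\{3\}}=(1+t)\bigl((t+t^2)e_3(\vx)+e_3(\vy)\bigr).
\]
Adding the eight terms of Theorem~\ref{thm.formula}, we find
\begin{multline*}
\ch(\mathsf H(I))=(1+t+t^2+t^3+t^4)(1+t)\,h_3(\vx)+t(1+t)^3h_{21}(\vx)\\
+t^2(1+t)\bigl(h_2(\vx)h_1(\vy)+h_1(\vx)h_2(\vy)+h_3(\vy)\bigr).
\end{multline*}
At $\vx=\vy$ this is the restriction computed in \cite{LPS}.
\end{example}

\section{A question of Lesnevich}\label{sec.positive}

In this section we prove Theorem~\ref{thm.positive}. Part (2) follows from part (1) and Theorem~\ref{thm.formula}, so we fix $\Gamma$ and $U$ and prove part (1).

Encoding colorings by sums of independent sets in a noncommutative algebra goes back to \cite{Hwa,BEPS}. From \cite{OAI} we take the idea of adding independent \emph{anchor} vertices and recognizing monomial symmetric functions as theta functions. Proposition~\ref{prop.typeA} is a version of the central identity of \cite{OAI}. We give a proof, since our enlarged graph is different. The passage to two alphabets rests on Lemmas~\ref{lem.anchor} and~\ref{lem.separate}.

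\subsection{A quantum torus}
Represent the vertices of $\Gamma$ by an increasing sequence of real numbers, two vertices being adjacent when their distance is less than one. After a translation, we may assume that none of these points is an integer, that all lie in the interval $(1,d)$, and that $U$ consists of the points greater than $r+1$. Here $d=r+s$ for some integers $r,s\ge1$.

Add the points $1,\dots,d$, called the \emph{anchors} and denoted $c_1,\dots,c_d$. Add further points so that each \emph{gap} $(a,a+1)$, $1\le a<d$, contains at least one point. Label all the points $u_1,\dots,u_N$ from left to right, and again join points at distance less than one. In this larger graph, consecutive vertices are adjacent, and the anchors form the only independent set of size $d$.

Let $L$ be the lattice with basis $u_1,\dots,u_N,K_0,\dots,K_{N-1}$. Define a skew form $\Omega$ on $L$ as follows. For $i<j$, let $\Omega(u_i,u_j)$ be $1$ if the two vertices are adjacent and $0$ otherwise. Let $\Omega(K_j,u_i)$ be $-1$ if $i>j$ and $0$ otherwise, and let $\Omega(K_i,K_j)=0$. The quantum torus over $\Z[q^{\pm1}]$ has basis $\{z^m:m\in L\}$, with
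\[
z^mz^{m'}=q^{\Omega(m,m')}z^{m+m'}.
\]
We put $t=q^2$. The \emph{support} of an element is the set of exponents that occur in it. Let $E_k$ be the sum of $z^m$ over all $m$ that are sums of $k$ distinct, pairwise nonadjacent vertices.

Let $P=\sum_i\N u_i$, and let $K=K_j$, where $u_{j+1}=c_{r+1}$. For $m$ in $P$ or in $K+P$, let $g_a(m)$ be the sum of the coefficients of the vertices in the gap $(a,a+1)$, with $g_0=g_d=0$. Writing $[a>r]$ for $1$ if $a>r$ and $0$ otherwise, we have
\begin{equation}\label{eq.pair}
\Omega(m,c_a)=\begin{cases}g_{a-1}(m)-g_a(m)&m\in P,\\ g_{a-1}(m)-g_a(m)-[a>r]&m\in K+P.\end{cases}
\end{equation}
If $\nu=\sum_a\nu_ac_a$, then
\begin{equation}\label{eq.dominant}
\Omega(\nu,c_a)=0,\qquad \Omega(\nu,u)=\nu_a-\nu_{a+1}\quad\text{for $u$ in the gap }(a,a+1).
\end{equation}
We identify a partition $\nu$ with at most $d$ parts with the element $\sum_a\nu_ac_a$.

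\subsection{Theta functions}
Put $\rho_0=u_1$ and $\rho_l=u_{l+1}-u_l$ for $1\le l<N$, and let $L^+=\sum_l\N\rho_l$. Then $\Omega(K_j,\rho_l)=-\delta_{jl}$. So these data form a skew-symmetric quantum seed with principal coefficients.

We recall the results of Davison and Mandel \cite{DM} for such a seed, which quantize those of \cite{GHKK}. There is a consistent scattering diagram in $L\otimes\R$, which is finite modulo any fixed order in $L^+$. Each wall lies in a hyperplane $\Omega(\cdot,\gamma)=0$ with $\gamma\in L^+$ primitive. Crossing it changes $z^m$ by terms $z^{m+k\gamma}$ with $k\ge1$.

For $p\in L$ and a generic point $Q$, the \emph{theta function} $\vartheta_{p,Q}$ is the sum of the final monomials of the broken lines that start with the monomial $z^p$ and end at $Q$. A broken line has velocity $-m$ while it carries the exponent $m$, and its monomial changes only on walls. As $Q$ moves, $\vartheta_{p,Q}$ changes by wall crossing. We use the following three facts; see \cite[Theorem 1.1, \S1.2 and \S4]{DM}.

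\begin{enumerate}
\item[(T1)] The series $\vartheta_{p,Q}$ is supported in $p+L^+$, and the coefficient of $z^p$ is $1$. All coefficients lie in $\N[q^{\pm1}]$ and are invariant under $q\mapsto q^{-1}$.
\item[(T2)] A product of two theta functions is a (possibly infinite) combination of theta functions with coefficients in $\N[q^{\pm1}]$.
\item[(T3)] Start from the set $\cC_0=\{\rho_0,\dots,\rho_{N-1}\}$. To \emph{mutate} a set $\cC$ at $\gamma\in\cC\cap L^+$, replace $\gamma$ by $-\gamma$ and each other $\gamma'\in\cC$ by $\gamma'+\max(\Omega(\gamma,\gamma'),0)\gamma$. For each $\cC$ reached in this way, the cone $\{Q:\Omega(Q,\gamma')<0\text{ for all }\gamma'\in\cC\}$ is a chamber of the diagram. If $Q$ lies in this chamber and $p$ in its closure, then $\vartheta_{p,Q}=z^p$. The chamber of the mutation of $\cC$ at $\gamma$ is adjacent to that of $\cC$ along a wall in $\Omega(\cdot,\gamma)=0$. Crossing this wall into the chamber of $\cC$ acts by
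\begin{equation}\label{eq.cross}
z^m\mapsto\sum_{k=0}^a\binom ak_{\!q}z^{m+k\gamma}\qquad\text{whenever }a=\Omega(m,\gamma)\ge0,
\end{equation}
where the $q$-binomial coefficients are the balanced ones.
\end{enumerate}

We write $\vartheta_p$ for $\vartheta_{p,Q}$ with $Q$ in the chamber of $\cC_0$. By (T3), $\vartheta_{K_j}=z^{K_j}$ for all $j$.

Let $\cT_0$ be the $\Z[q^{\pm1}]$-span of those $\vartheta_p$ whose support is a finite subset of $P$. Define $\cT_K$ in the same way, using $K+P$. No cancellation can occur in (T2). So a product of theta functions that has finite support in $P$, or in $K+P$, is a finite combination of theta functions from $\cT_0$, or from $\cT_K$. In particular $\cT_0$ is a ring and $\cT_K$ is a bimodule over it.

For $f$ in $\cT_0$ or $\cT_K$, keep only the terms whose exponents involve no vertices other than anchors. Replace each $z^\nu$ or $z^{K+\nu}$ by the monomial $\xi_1^{\nu_1}\cdots\xi_r^{\nu_r}\eta_1^{\nu_{r+1}}\cdots\eta_s^{\nu_d}$ in commuting variables. We call the result the \emph{anchor part} $\bar f(\xi,\eta)$. Taking anchor parts is a ring homomorphism on $\cT_0$, and for $f,f'\in\cT_0$ and $g\in\cT_K$ we have
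\begin{equation}\label{eq.bimodule}
\overline{fgf'}=\bar f(\xi,q\eta)\,\bar g(\xi,\eta)\,\bar{f'}(\xi,q^{-1}\eta).
\end{equation}

\subsection{Supports}
Call a finite set $\Sigma\subset L$ \emph{thick in the direction} $\rho_l$ if, for every $m\in\Sigma$, the first and last points of $\Sigma$ on the line $m+\Z\rho_l$ are at least $\Omega(m,\rho_l)$ steps apart. Note that $\Omega(\cdot,\rho_l)$ is constant on this line.

\begin{lemma}\label{lem.thick}
The support of an element of $\cT_0$ or $\cT_K$ is thick in every direction $\rho_l$.
\end{lemma}

\begin{proof}
Fix a line $m+\Z\rho_l$ with $a=\Omega(m,\rho_l)>0$, and identify $z^{m+k\rho_l}$ with $X^k$ for an indeterminate $X$. Let $\vartheta_p$ have finite support. It is obtained by wall crossing from the chamber given by mutating $\cC_0$ at $\rho_l$. By \eqref{eq.cross}, its part on the line is $\sum_k\binom ak_qX^k$ times a series in $X$. By (T1) that series has nonnegative coefficients, so it is a Laurent polynomial. Divisibility by this polynomial of degree $a$ passes to linear combinations, and it implies the lemma.
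\end{proof}

\begin{lemma}\label{lem.walk}
Let $1\le i\le k\le N$. Let $\Sigma$ be a nonempty finite subset of a coset of $\Z\rho_i+\dots+\Z\rho_{k-1}$ that is thick in these directions. Let $p$ be its lexicographically least element, comparing first the $\rho_{k-1}$-coordinate,  then the $\rho_{k-2}$-coordinate, and so on. Then $\Omega(m,u_k)\le\Omega(p,u_i)$ for some $m\in\Sigma$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=i$ being trivial. Let $\Sigma'$ be the subset on which the $\rho_{k-1}$-coordinate is least. It contains $p$ and is thick in the other directions. So some $m'\in\Sigma'$ has $\Omega(m',u_{k-1})\le\Omega(p,u_i)$. The point $m'$ is the first point of $\Sigma$ on $m'+\Z\rho_{k-1}$. The last one is $m=m'+a\rho_{k-1}$ with $a\ge\Omega(m',\rho_{k-1})$. Since $\Omega(\rho_{k-1},u_k)=-1$, we get
\[
\Omega(m,u_k)=\Omega(m',u_k)-a\le\Omega(m',u_{k-1}).\qedhere
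\]
\end{proof}

\begin{prop}\label{prop.typeA}
Each $E_k$ lies in $\cT_0$. For each partition $\nu$ with at most $d$ parts, $\vartheta_\nu$ lies in $\cT_0$ and has anchor part $m_\nu(\xi,\eta)$.
\end{prop}

\begin{proof}
\emph{Step 1: if $\vartheta_p$ has finite support in $P$, then $p$ is a partition.}
Fix $i$, and apply Lemma~\ref{lem.walk} with $k=N$ to the part of the support in $p+\Z\rho_i+\dots+\Z\rho_{N-1}$. By (T1) its least element is $p$. As $\Omega(m,u_N)\ge0$ for all $m\in P$, we get $\Omega(p,u_i)\ge0$. At the anchors, \eqref{eq.pair} gives $0=g_0(p)\ge g_1(p)\ge\cdots$, so $p$ involves only anchors. No gap is empty, so by \eqref{eq.dominant} the coefficients of $p$ weakly decrease.

\emph{Step 2: for such $p$ and any partition $\nu$, the coefficient of $z^\nu$ in $\vartheta_p$ is $\delta_{p\nu}$.}
Since $P\subseteq L^+$, the case $\nu=0$ follows from (T1). Let $\nu\neq0$, and work modulo an order so high that the coefficient of $z^\nu$ is unaffected. Take a generic $Q$ in the chamber of $\cC_0$, and move along the ray $Q+\tau\nu$, $\tau\ge0$.

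We have $\Omega(Q,\gamma)<0$ for all nonzero $\gamma\in L^+$. So every wall met by the ray has $\Omega(\nu,\gamma)>0$. By \eqref{eq.dominant}, all exponents $m$ of $\vartheta_p$ satisfy $\Omega(\nu,m)\ge0$. Each crossing preserves this property and leaves unchanged the terms with $\Omega(\nu,m)=0$. In particular, the coefficient of $z^\nu$ in $\vartheta_{p,Q+\tau\nu}$ does not depend on $\tau$. For large $\tau$ the rest of the ray meets no wall. A broken line that ends at $Q+\tau\nu$ with exponent $\nu$ arrives along this part of the ray, so it has no bend. The coefficient is therefore $\delta_{p\nu}$.

Steps 1 and 2 show that
\begin{equation}\label{eq.expand}
f=\sum_\nu\bigl([z^\nu]f\bigr)\vartheta_\nu\qquad\text{for all }f\in\cT_0,
\end{equation}
where $\nu$ runs over partitions with at most $d$ parts and $[z^\nu]$ extracts a coefficient.

\emph{Step 3: $\sum_kq^{-k}E_k\in\cT_0$.}
For $1\le i\le N$, let
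\[
\cC_i=\{\rho_l:1\le l<N,\ l\ne i\}\cup\{-u_i,u_{i+1}\},
\]
omitting $u_{N+1}$. We have $\Omega(u_i,-u_{i-1})=\Omega(u_i,\rho_i)=1$, while $\Omega(u_i,\rho_l)\le0$ for $l\ge1$ with $l\ne i-1,i$. Hence $\cC_i$ is the mutation of $\cC_{i-1}$ at $u_i$. The point $-K_0$ lies in the closure of the chamber of $\cC_N$. So $\vartheta_{-K_0}$ is obtained from $z^{-K_0}$ by applying \eqref{eq.cross} for $\gamma=u_N,\dots,u_1$ in turn.

Suppose that $m$ is the sum of an independent set of vertices to the right of $u_i$. At most one of them is adjacent to $u_i$. Thus $\Omega(m-K_0,u_i)$ is $0$ if there is such a vertex and $1$ if there is not. By induction, $\vartheta_{-K_0}$ is the sum of $z^{m-K_0}$ over all independent sets. It follows that $\vartheta_{K_0}\vartheta_{-K_0}=\sum_kq^{-k}E_k$, and this lies in $\cT_0$ by (T2).

\emph{Step 4.} By \eqref{eq.expand}, $\sum_kq^{-k}E_k=\sum_{k=0}^dq^{-k}\vartheta_{(1^k)}$. The coefficients of $\vartheta_{(1^k)}$ are nonnegative and invariant under $q\mapsto q^{-1}$. Since each coefficient on the left is a single power of $q$, this forces $\vartheta_{(1^k)}=E_k$. Now $\bar E_k=e_k(\xi,\eta)$, so some polynomial in the $E_k$ has anchor part $m_\nu(\xi,\eta)$. By \eqref{eq.expand} that polynomial is $\vartheta_\nu$.
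\end{proof}

\begin{lemma}\label{lem.anchor}
A nonzero element of $\cT_K$ has nonzero anchor part.
\end{lemma}

\begin{proof}
Let $\Sigma$ be its support. Choose $m_0\in\Sigma$ minimizing $\sum_ag_a$, and suppose that the minimum is positive. Put $w_a=\Omega(m_0,c_a)$. By \eqref{eq.pair} we have $w_1\le0$, $w_d\ge-1$ and $\sum_aw_a=-s$. If the $w_a$ were weakly decreasing, then $w_a=-[a>r]$ for all $a$, and every $g_a(m_0)$ would vanish. So $w_{a+1}>w_a$ for some $a$.

Write $c_a=u_i$ and $c_{a+1}=u_k$, so that $k\ge i+2$. Let $\Sigma_1$ be the part of $\Sigma$ in $m_0+\Z\rho_i+\dots+\Z\rho_{k-1}$. The functions $g_b$ with $b\ne a$ are constant on $\Sigma_1$. So $g_a$ attains its minimum on $\Sigma_1$ at $m_0$. Let its maximum be $g_a(m_0)+h$. A step in the direction $\rho_i$ or $\rho_{k-1}$ changes $g_a$ by one. Lemma~\ref{lem.thick} therefore gives
\begin{equation}\label{eq.width}
\Omega(m,u_{i+1}-c_a)\le h,\qquad\Omega(m,c_{a+1}-u_{k-1})\le h\qquad(m\in\Sigma_1).
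\end{equation}

Let $\Sigma_2\subseteq\Sigma_1$ be the set where $g_a$ is maximal. By \eqref{eq.pair}, the functions $\Omega(\cdot,c_a)$ and $\Omega(\cdot,c_{a+1})$ take the constant values $w_a-h$ and $w_{a+1}+h$ on $\Sigma_2$. The set $\Sigma_2$ is thick in the directions $\rho_{i+1},\dots,\rho_{k-2}$, which preserve $g_a$. Apply Lemma~\ref{lem.walk} to its intersection with a coset of their span. We obtain $p,m\in\Sigma_2$ with $\Omega(m,u_{k-1})\le\Omega(p,u_{i+1})$. By \eqref{eq.width},
\[
w_{a+1}=\Omega(m,c_{a+1})-h\le\Omega(m,u_{k-1})\le\Omega(p,u_{i+1})\le\Omega(p,c_a)+h=w_a .
\]
This contradicts the choice of $a$.
\end{proof}

\subsection{Positivity}
Call a polynomial in $\N[\xi,\eta]$ \emph{good} if it is the anchor part of an $\N$-linear combination of theta functions from $\cT_K$. The constant $1$ is good, since $\vartheta_K=z^K$.

\begin{lemma}\label{lem.separate}
Let $f$ be good and homogeneous in $\eta$, and let $\nu$ be a partition with at most $d$ parts. Then every $\eta$-homogeneous component of $f\,m_\nu(\xi,\eta)$ is good.
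\end{lemma}

\begin{proof}
Let $f=\bar g$, with $g$ as in the definition, and let $e$ be the $\eta$-degree of $f$. By (T2) and Proposition~\ref{prop.typeA}, we can write $q^{-e}g\vartheta_\nu=\sum_p\alpha_p\vartheta_p$ with $\vartheta_p\in\cT_K$ and $0\ne\alpha_p\in\N[q^{\pm1}]$. Let $f_j$ be the component of $fm_\nu$ of $\eta$-degree $j$. By \eqref{eq.bimodule},
\[
\sum_p\alpha_p\bar\vartheta_p=\sum_jq^{-j}f_j .
\]
Each $\bar\vartheta_p$ is nonzero, by Lemma~\ref{lem.anchor}. Suppose that a monomial of $\eta$-degree $j$ occurs in it with coefficient $\beta$. There is no cancellation, so $\alpha_p\beta\in\N q^{-j}$. Thus $\alpha_p$ and $\beta$ are monomials in $q$. By (T1), $\beta$ is invariant under $q\mapsto q^{-1}$, so it is constant and $\alpha_p\in\N q^{-j}$. Hence $j=j(p)$ depends only on $p$, and $f_j=\sum_{j(p)=j}q^j\alpha_p\bar\vartheta_p$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.positive}]
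Let $\lambda$ and $\mu$ have at most $r$ and at most $s$ parts, with $|\lambda|+|\mu|=n$. Put $M=n+1$ and
\[
\nu=(\lambda_1+M,\dots,\lambda_r+M,\mu_1,\dots,\mu_s).
\]
The component of $m_\nu(\xi,\eta)$ of least $\eta$-degree is $(\xi_1\cdots\xi_r)^Mm_\lambda(\xi)m_\mu(\eta)$, and it is good by Lemma~\ref{lem.separate}. Multiply it by $m_{(M^s)}(\xi,\eta)$ and take the component of greatest $\eta$-degree. By the same lemma, there is $G_{\lambda\mu}\in\cT_K$, with all coefficients in $\N[q^{\pm1}]$, such that
\[
\bar G_{\lambda\mu}=(\xi_1\cdots\xi_r\eta_1\cdots\eta_s)^M\,m_\lambda(\xi)\,m_\mu(\eta).
\]

Put $\mathcal E(\va)=\prod_i\bigl(\sum_ka_i^kE_k\bigr)$, with the factors in increasing order of $i$. Let $G$ be the part of $\mathcal E(\vb)\,z^K\,\mathcal E(\va)$ of total degree $n$ in $\va$ and $\vb$. Let $u\in P$ be the sum of the vertices of $\Gamma$.

The terms of $G$ with exponent $K+u$ correspond to proper colorings of $\Gamma$ in which the colors of $\vb$ precede those of $\va$. An edge contributes $q$ if it is an ascent and $q^{-1}$ otherwise. A vertex of $U$ contributes $q$ if its color belongs to $\vb$ and $q^{-1}$ otherwise. Writing $e$ for the number of edges of $\Gamma$, we get from \eqref{eq.def} that
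\begin{equation}\label{eq.coef}
q^{e+|U|}\,[z^{K+u}]G=X_{\Gamma,U}(\va+\vb,\va+t\vb;t).
\end{equation}

On the other hand, \eqref{eq.bimodule} and the identity $\prod_{i,j}(1+x_i\xi_j)=\sum_\lambda e_\lambda(\vx)m_\lambda(\xi)$ give
\[
\bar G=\sum_{\lambda,\mu}q^{-|\mu|}\,e_\lambda(\va+\vb)\,e_\mu(\va+t\vb)\,m_\lambda(\xi)\,m_\mu(\eta).
\]
Let $c=c_1+\dots+c_d$, so that $z^c=E_d\in\cT_0$. We claim that
\[
q^{Ms}\,G\,z^{Mc}=\sum_{\lambda,\mu}q^{-|\mu|}\,e_\lambda(\va+\vb)\,e_\mu(\va+t\vb)\,G_{\lambda\mu}.
\]
Indeed, the coefficients of any monomial in $\va$ and $\vb$ on the two sides lie in $\cT_K$ and have the same anchor part. They are equal by Lemma~\ref{lem.anchor}.

Now extract the coefficient of $z^{K+u+Mc}$. Since $\Omega(K+u,c)=-s$, the left side gives $[z^{K+u}]G$. By \eqref{eq.coef},
\[
X_{\Gamma,U}(\vx,\vy;t)=\sum_{\lambda,\mu}q^{e+|U|-|\mu|}\bigl([z^{K+u+Mc}]G_{\lambda\mu}\bigr)\,e_\lambda(\vx)\,e_\mu(\vy).
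\]
The coefficients lie in $\N[q^{\pm1}]$. Setting $\vx=\vy$ causes no cancellation among them and gives $X_\Gamma(\vx;t)$, whose elementary coefficients are polynomials in $t$. So they lie in $\N[t]$.
\end{proof}

\end{document}
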